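\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Ba}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dett}{\operatorname{det}_2}

\title{The $\beta$-ensembles with $\beta$ proportional to $1/N$: from large deviations to the complete $1/N$ expansion and the number variance of Dyson's chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loop equation calculations for $\beta$-ensembles with $\beta=2\alpha/N$ start from an expansion of the connected correlators in powers of $1/N$. We prove this expansion to all orders, with an optimal factorial bound on the remainder. The test functions need only be bounded and measurable, and the weight is subject only to an integrability condition. The expansion holds exactly when the mean field free energy has a unique minimiser and this minimiser is nondegenerate. That is always so for $\alpha\ge0$. We verify it for the Gaussian, Laguerre and Jacobi weights in their whole open range of convergence, which includes negative $\alpha$. The proof uses polynomial interpolation in $1/N$ to turn a large deviation bound into an asymptotic series. As an application we obtain a central limit theorem, with an exact formula for the variance, for the number of frequencies above a given level in Dyson's disordered chain.
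\end{abstract}

\section{Introduction}
The $\beta$-ensemble with weight $w\ge0$ is the probability density on $\R^N$ proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N w(x_l)\prod_{1\le j<k\le N}|x_k-x_j|^\beta .
\end{equation}
The classical weights, named Gaussian, Laguerre and Jacobi, are
\begin{equation}\label{classical}
e^{-x^2/2},\qquad x^{\alpha_1}e^{-x}\chi_{x>0},\qquad x^{\alpha_1}(1-x)^{\alpha_2}\chi_{0<x<1}.
\end{equation}
For fixed $\beta$ and analytic one-cut potentials, the global statistics have an expansion in powers of $1/N$ \cite{BG13}. Our concern is the high temperature scaling $\beta=2\alpha/N$ with $\alpha$ fixed, for which the limiting densities in the cases \eqref{classical} were found in \cite{ABG12,ABMV13,DS15,TT20}.

Forrester and Mazzuca \cite{FM21} studied this scaling for the classical weights and $\alpha>-1$. They took as an ansatz \cite[Eq.~(3.1)]{FM21} that the joint cumulant $\overline W_n$ of the statistics $\sum_j(z_i-x_j)^{-1}$, $i=1,\dots,n$, has the form
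\begin{equation}\label{ansatz}
\overline W_n(z_1,\dots,z_n)\sim N\sum_{l\ge0}W_n^l(z_1,\dots,z_n)N^{-l}.
\end{equation}
The loop equations then gave recurrences for the moments associated with $W_1^0$, $W_2^0$ and $W_1^1$ \cite[Props.~1.1--1.3]{FM21}. The same work evaluates the mean density of states of Dyson's gamma distributed chain for every $\alpha>0$ \cite[Th.~6.1]{FM21}.

There has since been progress on general weights $w=e^{-V}$ with $\alpha>0$. A central limit theorem is given in \cite{DM23}. Dworaczek Guera \cite{DG24} expanded the moments of smooth linear statistics to all orders, for $C^\infty$ potentials satisfying growth conditions and a Poincar\'e inequality. The partition function is expanded there when $V$ is a smooth bounded perturbation of $x^2/2$. For rough backgrounds, bounds uniform in $N$ on the centred partition function are proved in \cite{DeG25,WZ26}. Delgadino, Gvalani and Rosenzweig \cite{DGR26a} identified its limit for bounded equilibrium densities, with error $O(N^{-c})$, for positive $\alpha$ and for small negative $\alpha$. For the attractive gas on a torus of dimension at least two with uniform background, the same authors obtain a uniform bound below the log-Hardy--Littlewood--Sobolev constant, and announce expansions of fixed marginals to all orders \cite{DGR26b}. For smooth mean field interactions, expansions to all orders go back to \cite{AL05}.

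In the present work we remove all smoothness assumptions, and determine when the expansion holds for either sign of $\alpha$. On $S=\R\cup\{\infty\}$ introduce the chordal distance and its logarithm,
\[
d(x,y)=\frac{|x-y|}{\sqrt{(1+x^2)(1+y^2)}}\le1,\qquad \ell(x,y)=\log d(x,y).
\]
Our standing assumption is that $\nu(dx)=(1+x^2)^\alpha w(x)\,dx$ is finite, normalised to have mass one, and that
\begin{equation}\label{hyp}
\sup_{x\in S}\int d(x,y)^{-\gamma}\,\nu(dy)<\infty\qquad\text{for some }\gamma>\max(0,-\alpha).
\end{equation}
For $\alpha\ge0$ it is enough that $w\in L^p$ for some $p>1$ and $w(x)=O(|x|^{-1-2\alpha-\epsilon})$ at infinity. Hard edges, jumps, several cuts and power law tails are all allowed. For $\alpha<0$ the condition is necessary, up to the borderline case, for \eqref{pdf} to be integrable; see Remark \ref{sharp}.

With $H$ denoting relative entropy, the mean field free energy is
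\[
I(\eta)=H(\eta|\nu)-\alpha\iint\ell\,d\eta\,d\eta .
\]
It has a minimiser $\mu(dx)=\rho_0(x)\,dx$. Set
\[
u(x)=\int\ell(x,y)\,\mu(dy),\qquad c=\int u\,d\mu,\qquad h(x,y)=\ell(x,y)-u(x)-u(y)+c .
\]
We also write $h$ for the operator on $L^2(\mu)$ with this kernel. We call $\mu$ \emph{nondegenerate} if $1-2\alpha h$ is injective. Let $\Ba_\epsilon$ be the ball $\sup|f|<\epsilon$ of complex Borel functions, and put
\[
Z_N(f)=\int_{\R^N}\prod_{l=1}^Nw(x_l)e^{f(x_l)}\prod_{j<k}|x_k-x_j|^{2\alpha/N}\,dx .
\]

\begin{theorem}\label{main}
Assume \eqref{hyp}. The following are equivalent.
\begin{itemize}
\item[(a)] The free energy $I$ has exactly one minimiser, and it is nondegenerate.
\item[(b)] There are constants $\epsilon,C,N_0>0$ and holomorphic functions $F_0,F_1,\dots$ on $\Ba_\epsilon$ such that, for all $f\in\Ba_\epsilon$, $N\ge N_0$ and $K\ge0$, we have $Z_N(f)\ne0$ and
\begin{equation}\label{exp}
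\Big|\log Z_N(f)-\sum_{l=0}^KN^{1-l}F_l(f)\Big|\le \frac{C^{K+1}K!}{N^K}.
\end{equation}
\end{itemize}
Condition (a) holds for every weight if $\alpha\ge0$. For the classical weights it holds whenever \eqref{hyp} does, namely when $\alpha>-1$ and each exponent $\alpha_i$ present satisfies $\alpha_i>-1$ and $\alpha+\alpha_i>-1$.
\end{theorem}

The factor $K!$ is optimal, already for the Gaussian weight. Choosing $K$ proportional to $N$ makes the error exponentially small. Cauchy's estimate on a polydisc of radius $\epsilon/n$ gives the following consequence.

\begin{corollary}\label{cum}
Assume (a). For Borel functions with $|f_i|\le1$, the joint cumulant of the statistics $\sum_jf_i(x_j)$, $i=1,\dots,n$, differs from
\[
\sum_{l=0}^KN^{1-l}D^nF_l(0)[f_1,\dots,f_n]
\]
by at most $(n/\epsilon)^nC^{K+1}K!\,N^{-K}$. In particular \eqref{ansatz} holds for every $n$ and all $z_i$ off the support of $w$.
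\end{corollary}

There is also a pointwise version, uniform up to the edges and into the tails. We say that a sequence $(\Phi_N)_{N\ge N_0}$ has a \emph{Gevrey expansion} if there are numbers $a_k,B,C$ with
\begin{equation}\label{gev}
\Big|\Phi_N-\sum_{k<K}a_kN^{-k}\Big|\le BC^KK!\,N^{-K}\qquad(K\ge0,\ N\ge N_0).
\end{equation}
The expansion is uniform over a family if $B,C,N_0$ can be chosen in common.

\begin{proposition}\label{point}
Assume (a) and fix $n\ge1$. The $n$-point correlation function of \eqref{pdf} is
\[
\rho_{(n)}(y_1,\dots,y_n)=\frac{N!}{(N-n)!}\prod_{i=1}^n\frac{\rho_0(y_i)}{(1+y_i^2)^{\alpha/N}}\prod_{i<j}d(y_i,y_j)^{2\alpha/N}\;\Psi_N(y),
\]
where $\Psi_N(y)$ has a Gevrey expansion with $a_0=1$, uniformly in $y\in\R^n$.
\end{proposition}

To state the low order coefficients, write $R=(1-2\alpha h)^{-1}$, $\bar f=f-\mu(f)$, $h_x=h(x,\cdot)$ and $U(x)=\int\log|x-y|\,\mu(dy)$. The bracket $\langle\cdot,\cdot\rangle$ is the bilinear pairing of $L^2(\mu)$, and $\dett$ is the regularised Fredholm determinant \cite[Ch.~9]{Si05}.

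\begin{proposition}\label{coef}
Assume (a). Then $F_0(0)=-I(\mu)$, $F_1(0)=-\alpha\mu(U)-\frac12\log\dett(1-2\alpha h)$, and
\[
DF_0(0)[f]=\mu(f),\qquad D^2F_0(0)[f,g]=\langle\bar f,R\bar g\rangle,\qquad DF_1(0)[f]=\langle\bar f,R\bar\xi\rangle,
\]
where $\xi(x)=2\alpha^2\langle h_x,Rh_x\rangle-2\alpha U(x)$. Thus the first correction to the density is $\rho_0R\bar\xi$.
\end{proposition}

The value of $F_1(0)$ agrees with \cite{DGR26a}. For the classical weights the covariance can be diagonalised. In the order \eqref{classical}, let
\[
A(x)=1,\ \ x,\ \ x(1-x),\qquad \kappa_k=k+1,\ \ k+1,\ \ (k+1)(k+2+2\alpha+\alpha_1+\alpha_2).
\]

\begin{proposition}\label{cov}
Take a classical weight satisfying \eqref{hyp}, and let $q_0,q_1,\dots$ be the orthonormal polynomials for $A\rho_0\,dx$. If each of $f,g$ is a polynomial or has bounded variation, then
\begin{equation}\label{covf}
\langle\bar f,R\bar g\rangle=\sum_{k=0}^\infty\frac1{\kappa_k}\int q_kA\rho_0\,df\int q_kA\rho_0\,dg .
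\end{equation}
\end{proposition}

For polynomials and $\alpha>0$ this diagonalisation is due to Nakano, Trinh and Trinh \cite{NTT21,NTT23}. We need it for step functions.

The proof of Theorem \ref{main} does not use loop equations. After centring, the Taylor coefficients of the partition function in a coupling constant are polynomials in $1/N$. We show that such a function has a Gevrey expansion as soon as it is bounded by $e^{o(N)}$, and large deviation theory supplies that bound. The idea of deducing an expansion from polynomial dependence on $1/N$ and an a priori bound comes from the polynomial method for strong convergence \cite{CGTV24,CGV24}. Here it is combined with a conformal map, and the a priori bound is allowed to grow with $N$.

Section \ref{S2} collects facts about the free energy. Section \ref{S3} contains the interpolation argument and the large deviation bound. General weights are treated in Section \ref{S4}, and the classical weights in Section \ref{S5}. In Section \ref{S6} we apply the results to step functions. This extends \cite[Th.~6.1]{FM21} from the mean of the spectrum of Dyson's chain to its fluctuations (Theorem \ref{dyson}).

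\section{Preliminaries}\label{S2}
\subsection{The mean field free energy}
The space $(S,d)$ is a Euclidean circle of diameter one, so \eqref{hyp} forces $\gamma<1$. For $0<\delta<1$ put $\ell_\delta=\frac12\log(d^2+\delta^2)$. Then
\begin{equation}\label{kdelta}
0\le k_\delta:=\ell_\delta-\ell\le C(\delta/d)^{\gamma/2}.
\end{equation}
For a signed measure $m$ let $\En(m)=-\iint\ell\,dm\,dm$. We have $2\ell_\delta=\int_0^\infty(e^{-t}-e^{-t(d^2+\delta^2)})\,dt/t$, and Gaussian kernels are positive definite. Hence $\iint\ell_\delta\,dm\,dm\le0$ when $m(S)=0$. Letting $\delta\to0$ gives $\En(m)\ge0$ for such $m$, provided the integral converges absolutely.

The entropy inequality $\eta(\phi)\le H(\eta|\nu)+\log\nu(e^\phi)$, with $\phi=-\gamma\ell(x,\cdot)$, shows that
\begin{equation}\label{pot}
0\le-\int\ell(x,y)\,\eta(dy)\le H(\eta|\nu)/\gamma+C\qquad(x\in S).
\end{equation}
Below, $\eta$ always denotes a probability measure of finite entropy.

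\begin{lemma}\label{EL}
The energy $\En$ is weakly continuous on each set $\{H(\cdot|\nu)\le M\}$, and $I$ has a minimiser. For any minimiser $\mu$, the function $u$ is bounded and continuous, $d\mu=\zeta^{-1}e^{2\alpha u}d\nu$ for a constant $\zeta$, $I(\mu)=\alpha c-\log\zeta$, and
\begin{equation}\label{split}
I(\eta)-I(\mu)=H(\eta|\mu)+\alpha\En(\eta-\mu).
\end{equation}
\end{lemma}

\begin{proof}
If $H(\eta|\nu)\le M$, the part of $\eta$ on which $d\eta/d\nu>T$ has mass at most $(M+1)/\log T$. By \eqref{kdelta} and \eqref{pot},
\[
\iint k_\delta\,d\eta\,d\eta\le C_M\big(T\delta^{\gamma/2}+1/\log T\big).
\]
So on this set $\En$ is a uniform limit of continuous functions. By \eqref{pot}, and since $\gamma>-\alpha$, the entropy is bounded along a minimising sequence. Lower semicontinuity of the entropy then gives a minimiser $\mu$.

The function $u$ is bounded by \eqref{pot}. Let $\mu'=\zeta^{-1}e^{2\alpha u}\nu$, with $\zeta$ the normalising constant. Expanding the square,
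\[
I(\eta)=H(\eta|\mu')+\alpha\En(\eta-\mu)+\alpha c-\log\zeta .
\]
For $\eta=\mu+t(\mu'-\mu)$, convexity of the entropy gives $0\le I(\eta)-I(\mu)\le-tH(\mu|\mu')+O(t^2)$. Hence $\mu=\mu'$. Continuity of $u$ now follows from \eqref{kdelta}.
\end{proof}

Since $d\mu/d\nu$ is bounded above and below, \eqref{hyp} and \eqref{pot} also hold with $\mu$ in place of $\nu$. The functions $h_x$ have mean zero and a uniformly bounded exponential moment. So $h$ is Hilbert--Schmidt and maps $L^2(\mu)$ boundedly into the bounded functions. Also $\En(\eta-\mu)=-\iint h\,d\eta\,d\eta$, and $h\le0$ as an operator. For bounded $\phi$ of mean zero, \eqref{split} gives
\begin{equation}\label{second}
I((1+s\phi)\mu)-I(\mu)=\tfrac12s^2\langle\phi,(1-2\alpha h)\phi\rangle+O(s^3).
\end{equation}
Thus $1-2\alpha h\ge0$, and for $\alpha<0$ nondegeneracy means $2|\alpha|\,\|h\|<1$. For $\alpha\ge0$ we have $1-2\alpha h\ge1$ and $I(\eta)-I(\mu)\ge H(\eta|\mu)$. \emph{So condition (a) holds whenever $\alpha\ge0$.}

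\begin{lemma}\label{stab}
For a minimiser $\mu$ let $\Lambda(s)=\sup_\eta\,[-s\En(\eta-\mu)-H(\eta|\mu)]$. Then $\Lambda$ is convex and finite on $(-\gamma,\infty)$, and $\Lambda(\alpha)=0$. If (a) holds, $\Lambda$ vanishes on an open interval containing $0$ and $\alpha$.
\end{lemma}

\begin{proof}
Abbreviate $H=H(\eta|\mu)$ and $\En=\En(\eta-\mu)$. By \eqref{pot},
\begin{equation}\label{big}
0\le\En\le H/\gamma+C .
\end{equation}
Together with \eqref{split}, this gives the first assertions, and also $\Lambda=0$ on $[0,\infty)$. We claim that for $0<\theta<1$ and $H\le1$,
\begin{equation}\label{small}
\En\le2(1+\theta)\|h\|H+C_\theta H^{3/2}.
\end{equation}
Write $\eta=(1+\phi)\mu$, $\phi_1=\phi\chi_{|\phi|\le\theta}$ and $\phi_2=\phi-\phi_1$. From $H=\int[(1+\phi)\log(1+\phi)-\phi]\,d\mu$ we get $\|\phi_1\|_2^2\le2(1+\theta)H$ and $\|\phi_2\|_1\le C_\theta H$. In particular $\sup|h\phi_1|\le C\sqrt H$. For $|t|\le\gamma/2$ we have $\log\mu(e^{th_x})\le Ct^2$. The entropy inequality with $t=\pm\frac\gamma2\sqrt H$ therefore gives $\sup|h\phi|\le C\sqrt H$. Now \eqref{small} follows from
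\[
-\En=\langle\phi_1,h\phi_1\rangle+\langle\phi_2,h(\phi+\phi_1)\rangle .
\]

By \eqref{big} and \eqref{small}, $\En\le CH$ for all $\eta$. So $\Lambda$ vanishes near $0$, which settles the case $\alpha\ge0$.

Let $\alpha<0$, and suppose that $\Lambda(s)>0$ for all $s<\alpha$. Then there are $\eta_n$ with $0<H_n<(1+1/n)|\alpha|\En_n$. By \eqref{big} the $H_n$ are bounded. By Lemma \ref{EL}, any weak limit point $\eta$ satisfies $H(\eta|\mu)\le|\alpha|\En(\eta-\mu)$. It is therefore a minimiser, and so equals $\mu$. Hence $\En_n\to0$ and $H_n\to0$. Dividing \eqref{small} by $H_n$ gives $1\le2(1+\theta)|\alpha|\,\|h\|$ for every $\theta$, contrary to nondegeneracy. Thus $\Lambda(s)=0$ for some $s<\alpha$, and then for all larger $s$.
\end{proof}

\subsection{Operations on Gevrey expansions}
\begin{lemma}\label{alg}
Products of sequences with Gevrey expansions have Gevrey expansions. If $\Phi_N$ has one with $a_0=0$, then so do $\log(1+\Phi_N)$ and $(1+\Phi_N)^{-1}$. Uniformity is preserved.
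\end{lemma}

\begin{proof}
For fixed $C$ and $N_0$, the least $B$ in \eqref{gev} is a complete norm, and $|a_k|\le\|\Phi\|C^kk!$. Denote the remainder in \eqref{gev} by $r_K(\Phi)$. Then
\[
r_K(\Phi\Psi)=r_K(\Phi)\Psi+\sum_{k<K}a_kN^{-k}r_{K-k}(\Psi).
\]
Since $\sum_k\binom Kk^{-1}\le3$, we get $\|\Phi\Psi\|\le3\|\Phi\|\|\Psi\|$. If $a_0=0$, replacing $(C,N_0)$ by larger values $(C',N_0')$ reduces the norm to at most $BC/\min(C',N_0')$. Once this is below $1/3$, the power series of both functions converge in norm.
\end{proof}

\section{From a large deviation bound to an expansion}\label{S3}
\subsection{Interpolation in $1/N$}
\begin{proposition}\label{interp}
Given $0<r<1$ and an integer $N_0\ge1$, there is $\tau>0$ with the following property. Suppose that for $N\ge N_0$ the function $G_N(z)=\sum_{m\ge0}p_m(1/N)z^m$ is holomorphic in $|z|<1$, where $p_m$ is a polynomial of degree at most $m$. Suppose also that $|G_N|\le Be^{\tau N}$. Then $G_N(z)$ has a Gevrey expansion for $|z|\le r$, with constants depending only on $r,N_0,B$.
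\end{proposition}

\begin{proof}
Choose $\varepsilon,\theta\in(0,1)$ with $re^{5\varepsilon}<1$ and $2\theta(2+\log(1/\theta))\le\varepsilon$. Put $L=8N_0/(\varepsilon\theta^2)$ and $\tau=\varepsilon/(2L)$. By Cauchy's estimate,
\begin{equation}\label{nodes}
|p_m(1/n)|\le Be^{\varepsilon m}\qquad(N_0\le n\le2Lm).
\end{equation}

Fix $m\ge1$. Let $a=\lceil\theta m\rceil$ and $M=a+m\le2m$. For $a\le i\le M$ set $t_i=N_0M^3/i^2$ and $n_i=\lfloor t_i\rfloor$. Then $N_0\le n_i\le\varepsilon Lm$ and $|t_i-t_j|\ge2|i-j|$. Consequently
\[
|n_i-n_j|\ge|t_i-t_j|\Big(1-\frac1{2|i-j|}\Big).
\]
Use $\prod_{k=1}^m(1-\frac1{2k})^{-1}\le m+1$ and $t_j/|t_i-t_j|=i^2/|i^2-j^2|$. For $a\le j\le M$ this gives
\begin{align*}
\prod_{\substack{a\le i\le M\\ i\ne j}}\frac{n_j}{|n_i-n_j|}
&\le(m+1)^2\,\frac{2\,M!^2}{(M-j)!\,(M+j)!}\prod_{i=1}^{a-1}\frac{j^2-i^2}{i^2}\\
&\le2(m+1)^2\Big(\frac{M^{a-1}}{(a-1)!}\Big)^2\le2(m+1)^2e^{\varepsilon m}.
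\end{align*}
In the last step we used $M^{a-1}/(a-1)!\le\theta^{-(a-1)}e^{\theta M}$. Lagrange's formula on the $m+1$ nodes $1/n_i$ reads
\[
p_m(y)=\sum_jp_m(1/n_j)\prod_{i\ne j}\frac{n_j(yn_i-1)}{n_i-n_j}.
\]
For complex $|y|\le1/(Lm)$ we have $|yn_i-1|\le1+\varepsilon$. So on this disc
\[
|p_m(y)|\le2(m+1)^3Be^{3\varepsilon m}\le B_1e^{4\varepsilon m},
\]
where $B_1\ge B$ depends only on $B$ and $\varepsilon$. The coefficient $p_{m,k}$ of $y^k$ is therefore at most $B_1e^{4\varepsilon m}(Lm)^k$ in modulus. It follows that for all $N\ge N_0$ and $K\ge0$,
\[
\Big|p_m(1/N)-\sum_{k<K}p_{m,k}N^{-k}\Big|\le3B_1e^{4\varepsilon m}(2Lm/N)^K .
\]
Indeed, for $N\ge2Lm$ we sum the tail $k\ge K$. For $N<2Lm$ we bound the terms on the left separately, using \eqref{nodes}. Finally multiply by $r^m$, use $m^K\le K!\,\varepsilon^{-K}e^{\varepsilon m}$, and sum over $m$. This gives \eqref{gev} with $a_k=\sum_mp_{m,k}z^m$.
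\end{proof}

\subsection{The large deviation bound}
Let $\mu$ be a minimiser, let $X_1,X_2,\dots$ be independent with law $\mu$, and put
\[
Q_N=\frac2N\sum_{i<j\le N}h(X_i,X_j).
\]
For negative $s$, the next lemma follows arguments from the theory of point vortices at negative temperature \cite{CLMP92,Ki93,Be18}.

\begin{lemma}\label{LD}
Let $s>-\gamma$. Then $\E e^{sQ_N}<\infty$ for all $N$, and $\limsup N^{-1}\log\E e^{sQ_N}\le\Lambda(s)$.
\end{lemma}

\begin{proof}
Up to a bounded error,
\begin{equation}\label{QN}
Q_N=\frac2N\sum_{i<j}\ell(X_i,X_j)-2\sum_iu(X_i)+Nc .
\end{equation}
Suppose $s\ge0$. Bound $\ell$ by $\ell_\delta$, and use $\iint\ell_\delta\,dm\,dm\le0$ for $m=N^{-1}\sum_i\delta_{X_i}-\mu$. With \eqref{kdelta} this gives $Q_N\le CN\delta^{\gamma/2}+\log(1/\delta)+C$, and the claim follows.

Suppose $-\gamma<s<0$. Let $\sigma$ be the probability measure proportional to $e^{-2su}\mu$; it satisfies \eqref{hyp}. Put
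\[
J=\frac{2s}N\sum_{i<j}\ell(x_i,x_j)\ge0,\qquad Y=\int e^J\,d\sigma^{\otimes N},\qquad \kappa=\gamma/|s|>1 .
\]
The arithmetic-geometric mean inequality gives $e^{\kappa J}\le N^{-1}\sum_i\prod_{j\ne i}d(x_i,x_j)^{-\gamma}$. Hence
\begin{equation}\label{crude}
Y\le\int e^{\kappa J}d\sigma^{\otimes N}\le C^N ,
\end{equation}
which proves finiteness.

Next we bound the two-point marginal of $P=Y^{-1}e^J\sigma^{\otimes N}$. Write $J=\frac{2s}N\ell(x_1,x_2)+J'+J''$, where $J''$ collects the pairs among $x_3,\dots,x_N$. Let $p=\kappa N/4$, with conjugate exponent $q=1+O(1/N)$, and take norms with respect to $\sigma^{\otimes(N-2)}$ in $x_3,\dots,x_N$. By \eqref{hyp} and the Cauchy--Schwarz inequality,
\[
\|e^{J'}\|_p^p=\Big(\int d(x_1,y)^{-\gamma/2}d(x_2,y)^{-\gamma/2}\sigma(dy)\Big)^{N-2}\le C^N .
\]
So $\|e^{J'}\|_p\le C$. Interpolating between the exponents $1$ and $\kappa$, and using \eqref{crude} and $J''\ge0$, gives $\|e^{J''}\|_q\le C\|e^{J''}\|_1\le CY$ for large $N$. By H\"older's inequality, the two-point marginal of $P$ is at most $Cd^{2s/N}\sigma\otimes\sigma$. Therefore $\E_Pk_\delta(x_1,x_2)\le C\delta^{\gamma/2}$.

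Let $Y_\delta$ be defined like $Y$, with $\ell_\delta$ in place of $\ell$. Jensen's inequality under $P$ gives $\log Y\le\log Y_\delta+CN\delta^{\gamma/2}$. Since $\ell_\delta$ is continuous, the theorems of Sanov and Varadhan give
\[
\lim\frac1N\log Y_\delta=\sup_\eta\Big[s\iint\ell_\delta\,d\eta\,d\eta-H(\eta|\sigma)\Big]\le\sup_\eta\,[-s\En(\eta)-H(\eta|\sigma)].
\]
Let $\delta\to0$. Using \eqref{QN} and $H(\eta|\sigma)=H(\eta|\mu)+2s\eta(u)+\log\mu(e^{-2su})$, we obtain the bound $\Lambda(s)$.
\end{proof}

\section{The expansion with $\beta=2\alpha/N$ --- a general weight}\label{S4}
\subsection{Centring about the equilibrium measure}
Assume (a). The operator $R=1+2\alpha hR$ is bounded on the bounded Borel functions. We apply the holomorphic implicit function theorem in that space to
\[
\phi=f+2\alpha\,\frac{h(e^\phi)}{\mu(e^\phi)} .
\]
For small $\epsilon$ it gives a solution $\phi_f$, holomorphic in $f\in\Ba_\epsilon$, with $\phi_0=0$ and derivative $R$ at $f=0$. Let $\mu_f=e^{\phi_f}\mu/\mu(e^{\phi_f})$, a complex measure of mass one. Define $u_f,c_f,h_f$ from $\mu_f$ as $u,c,h$ were defined from $\mu$. Then $d\mu_f=\zeta_f^{-1}e^{f+2\alpha u_f}d\nu$ for a constant $\zeta_f$, and
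\begin{equation}\label{close}
|\log(d\mu_f/d\mu)|+|u_f-u|+|h_f-h|\le C\sup|f| .
\end{equation}
Substituting $\log|x-y|=\ell(x,y)-\ell(x,\infty)-\ell(y,\infty)$ in $Z_N(f)$ gives the identity
\begin{equation}\label{centre}
Z_N(f)=\zeta_f^Ne^{-\alpha(N-1)c_f}\int\exp\Big(\frac{2\alpha}N\sum_{i<j}h_f(x_i,x_j)+\frac1N\sum_ig_f(x_i)\Big)d\mu_f^{\otimes N},
\end{equation}
where $g_f=2\alpha(\ell(\cdot,\infty)-u_f)$. For $f=0$ this identity holds for any minimiser, without (a).

Define $\Gamma_f$ on $L^2(\mu)$ by $\Gamma_f\psi=(d\mu_f/d\mu)(\psi-\mu_f(\psi))$. For $k\ge2$, the integral of $h_f(x_1,x_2)\cdots h_f(x_k,x_1)$ against $\mu_f^{\otimes k}$ equals $\Tr(h\Gamma_f)^k$.

\begin{proposition}\label{core}
Assume (a), and fix an integer $n\ge0$ and constants $b,b'>0$. Let
\[
T=\frac{2\alpha}N\sum_{i<j\le N-n}h_f(x_i,x_j)+\frac1N\sum_{i\le N-n}g(x_i),\qquad \Phi_N(t)=\int e^{tT}d\mu_f^{\otimes(N-n)} .
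\]
For small $\epsilon$, the sequence $\Phi_N(1)$ has a Gevrey expansion, uniformly over $f\in\Ba_\epsilon$ and over $g$ with $\mu(e^{b|g|})\le b'$. Its leading coefficient satisfies
\begin{equation}\label{lead}
a_0^2\,\dett(1-2\alpha h\Gamma_f)=e^{2\mu_f(g)}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\int T^md\mu_f^{\otimes(N-n)}$ is a polynomial in $1/N$ of degree at most $m$. In the expansion of $T^m$, regard a factor $h_f(x_i,x_j)$ as an edge and a factor $g(x_i)$ as a mark. A pattern on $v$ distinct indices contributes
\[
N^{-m}(N-n)(N-n-1)\cdots(N-n-v+1)
\]
times an integral that does not depend on $N$. This integral is finite by H\"older's inequality. It vanishes if some unmarked index lies on exactly one edge, because $\int h_f(x,y)\,\mu_f(dy)=0$. In the remaining patterns each index carries a mark or at least two edge ends. Hence $v\le m$, as required.

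Next we bound $\Phi_N$. By Lemma \ref{stab} there are $p>1$, a rectangle
\[
\Omega=\{-\epsilon_0<\operatorname{Re}t<1+\epsilon_0,\ |\operatorname{Im}t|<1\},\qquad 0<\epsilon_0<1,
\]
and a compact interval $[s_-,s_+]\subset(-\gamma,\infty)$ on which $\Lambda=0$, such that $p\alpha\operatorname{Re}t\in[s_-,s_+]$ for $t\in\Omega$. Let $q$ be conjugate to $p$, and fix an integer $N_0>\max(n,3q/b)$. We use \eqref{close} and H\"older's inequality. By the conditional Jensen inequality, restoring the $n$ missing variables only increases the exponential moment of the pair sum. Thus, for $t\in\Omega$ and $N\ge N_0$,
\[
|\Phi_N(t)|\le e^{C\epsilon N}\Big(\max_\pm\E e^{s_\pm Q_N}\Big)^{1/p}\mu\big(e^{3q|g|/N}\big)^{N/q}.
\]
The last factor is at most $(b')^{3/b}$, by Jensen's inequality. The middle factor is finite and is $e^{o(N)}$, by Lemma \ref{LD}. In particular $\Phi_N$ is holomorphic in $\Omega$.

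Let $\varphi$ map the unit disc conformally onto $\Omega$ with $\varphi(0)=0$, and choose $r$ with $|\varphi^{-1}(1)|<r<1$. The $m$-th Taylor coefficient of $G_N=\Phi_N\circ\varphi$ is a fixed linear combination of the first $m+1$ Taylor coefficients of $\Phi_N$. It is therefore a polynomial in $1/N$ of degree at most $m$. Take $\tau$ from Proposition \ref{interp}, and then take $\epsilon$ with $C\epsilon\le\tau/2$. Now $|G_N|\le Be^{\tau N}$, with $B$ independent of $f$ and $g$. Proposition \ref{interp} gives the expansion, uniformly for $t\in\varphi(\{|z|\le r\})$.

The leading coefficient $a_0(t)$ is a uniform limit of holomorphic functions. Its Taylor coefficients at $0$ come from the patterns with $v=m$, which are the disjoint unions of cycles and isolated marks. By the exponential formula, for small $t$,
\[
\log a_0(t)=t\mu_f(g)+\sum_{k\ge2}\frac{(2\alpha t)^k}{2k}\Tr(h\Gamma_f)^k .
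\]
This says that $a_0(t)^2\dett(1-2\alpha th\Gamma_f)=e^{2t\mu_f(g)}$. Analytic continuation to $t=1$ gives \eqref{lead}.
\end{proof}

\subsection{Proofs of the general results}
\begin{proof}[Proof that (a) implies (b) in Theorem \ref{main}]
Apply Proposition \ref{core} to \eqref{centre}, with $n=0$ and $g=g_f$. The coefficient $a_0$ is holomorphic in $f$, being a uniform limit of holomorphic functions. By \eqref{lead} it is bounded away from zero on $\Ba_\epsilon$. Lemma \ref{alg}, applied to $\Phi_N(1)/a_0-1$, shows that $Z_N(f)\ne0$ for large $N$ and gives \eqref{exp}. Each $F_l$ is holomorphic by induction, as the uniform limit of $N^{l-1}(\log Z_N-\sum_{j<l}N^{1-j}F_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{point}]
In \eqref{centre} with $f=0$, fix the last $n$ variables at $y_1,\dots,y_n$. The terms of the exponent that involve only the $y_i$ produce the factors $d(y_i,y_j)^{2\alpha/N}$ and $(1+y_i^2)^{-\alpha/N}$, together with $e^{e(y)/N}$ for a bounded function $e$. The remaining integral is $\Phi_N(1)$ with $g=g_0+2\alpha\sum_ih(\cdot,y_i)$. This $g$ has an exponential moment bounded uniformly in $y$, and $\mu(g)=\mu(g_0)$. By \eqref{lead} and positivity, the leading coefficient is the same as that of the normalising integral. Lemma \ref{alg} completes the proof.
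\end{proof}

\begin{proof}[Proof of Proposition \ref{coef}]
From \eqref{centre} and \eqref{lead},
\[
F_0(f)=\log\zeta_f-\alpha c_f,\qquad F_1(f)=-\alpha\iint\log|x-y|\,d\mu_f\,d\mu_f-\tfrac12\log\dett(1-2\alpha h\Gamma_f).
\]
When $F_0$ is differentiated, the variations of $u_f$ cancel, leaving $DF_0(f)[g]=\mu_f(g)$. The derivative of $\mu_f$ at $0$ in the direction $f$ is $\psi\mu$, where $\psi=R\bar f$. This gives $D^2F_0(0)$.

The corresponding derivative of $\Gamma_f$ is $\Gamma_0\psi\Gamma_0$, and $h\Gamma_0=\Gamma_0h=h$. So the derivative of $\log\dett(1-2\alpha h\Gamma_f)$ is
\[
-4\alpha^2\Tr(hRh\psi)=-4\alpha^2\int\langle h_x,Rh_x\rangle\psi(x)\,\mu(dx).
\]
The derivative of the double integral is $2\langle U,\psi\rangle$. Hence $DF_1(0)[f]=\langle\xi,R\bar f\rangle=\langle\bar f,R\bar\xi\rangle$.
\end{proof}

\begin{proof}[Proof that (b) implies (a) in Theorem \ref{main}]
Let $\mu$ be any minimiser. By \eqref{centre} with $f=0$, H\"older's inequality and Lemma \ref{LD}, we have $F_0(0)\le-I(\mu)+\Lambda(p\alpha)/p$ for $p>1$ close to $1$. Since $\Lambda$ is continuous and $\Lambda(\alpha)=0$, it follows that $F_0(0)\le-I(\mu)$.

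For real $f$ and any $\eta$, Jensen's inequality with respect to $\eta^{\otimes N}$ gives $F_0(f)\ge\eta(f)-I(\eta)$. Therefore, for bounded real $f$ and small real $t$,
\begin{equation}\label{nec}
t\eta(f)-(I(\eta)-I(\mu))\le F_0(tf)-F_0(0)=tDF_0(0)[f]+O(t^2).
\end{equation}
Taking $\eta=\mu$ and both signs of $t$ shows that $\mu(f)=DF_0(0)[f]$. So the minimiser is unique.

Suppose $\phi=2\alpha h\phi$ with $\phi$ real. Then $\phi$ is bounded and has mean zero. Put $f=\phi$ and $\eta=(1+s\phi)\mu$ in \eqref{nec}. By \eqref{second}, $ts\|\phi\|_2^2\le C(t^2+|s|^3)$. Choosing $s=t^{2/3}$ and letting $t\downarrow0$ gives $\phi=0$.
\end{proof}

\begin{remark}\label{sharp}
1. For the Gaussian weight, Mehta's integral shows that $Z_N(0)$ is a constant to the power $N$ times $\prod_{j=1}^N\Gamma(1+j\alpha/N)/\Gamma(1+\alpha/N)$. Let $\psi$ be the digamma function and $B_{2k}$ the Bernoulli numbers. By the Euler--Maclaurin formula, for $k\ge2$,
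\[
F_{2k}(0)=\frac{B_{2k}\alpha^{2k-1}}{(2k)!}\big[\psi^{(2k-2)}(1+\alpha)-\psi^{(2k-2)}(1)\big]+O(\alpha^{2k}).
\]
For $\alpha\ne0$ this exceeds $c_0^k(2k)!$ in modulus for large $k$, with some $c_0>0$. So the factor $K!$ in \eqref{exp} can be improved only by changing $C$.

2. Suppose the supremum in \eqref{hyp} is infinite for some $0<\gamma<-\alpha$, and take $\gamma<\gamma'<-\alpha$. Then there are arbitrarily short arcs $\Delta$ with $\nu(\Delta)\ge|\Delta|^{\gamma'}$. Placing all particles in $\Delta$ gives $Z_N(0)\ge|\Delta|^{N\gamma'+(N-1)\alpha}$. Hence $Z_N(0)=\infty$ for all large $N$. The borderline $\gamma=-\alpha$ is not treated here, and neither is the endpoint $\alpha_1=-1$ of the Laguerre range.

3. Condition (a) can fail for any $-1<\alpha<0$. Let $w$ be constant on $[0,1]\cup[L,L+1]$ and zero elsewhere. The free energy of any measure symmetric about the midpoint exceeds that of the uniform measure on $[0,1]$ by at least $\frac12|\alpha|\log L-C$. So for large $L$ there are at least two minimisers.

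4. Sections \ref{S2}--\ref{S4} use only \eqref{hyp} and the fact that $(S,d)$ is a compact Euclidean set. With the exponent in \eqref{kdelta} replaced by $\min(\gamma/2,1)$, they apply also to log-gases on the circle and in $\R^D$.
\end{remark}

\section{The expansion with $\beta=2\alpha/N$ --- the classical weights}\label{S5}
For the weights \eqref{classical}, the supremum in \eqref{hyp} is finite exactly when $\gamma<1$ and $\gamma<1+\alpha_i$ for each exponent present. This gives the range stated in Theorem \ref{main}. It remains to verify (a) in that range, and to prove Proposition \ref{cov}.

Each classical weight satisfies $(Aw)'=Bw$, where in the order \eqref{classical}
\[
B(x)=-x,\qquad \alpha_1+1-x,\qquad \alpha_1+1-(\alpha_1+\alpha_2+2)x .
\]
For a probability measure $\mu$ with finite moments and a polynomial $q$, define the polynomial
\[
\Xi_\mu q(x)=-A(x)q'(x)-B(x)q(x)-2\alpha\int\frac{A(x)q(x)-A(y)q(y)}{x-y}\,\mu(dy).
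\]
The leading term of $\Xi_\mu x^k$ is $\kappa_kx^{k+1}/(k+1)$, and $\kappa_k>0$ in our range. Hence the image of $\Xi_\mu$, together with the constants, spans all polynomials.

\begin{lemma}\label{loop}
Let $\mu$ be a minimiser and $q$ a polynomial. Then
\begin{equation}\label{loop1}
\int(Aq'+Bq)\,d\mu+\alpha\iint\frac{A(x)q(x)-A(y)q(y)}{x-y}\,\mu(dx)\mu(dy)=0 .
\end{equation}
Let $g$ be a polynomial or of bounded variation, and suppose $\phi\in L^2(\mu)$ satisfies $(1-2\alpha h)\phi=\bar g$. Then
\begin{equation}\label{loop2}
\langle\phi,\Xi_\mu q\rangle=\int qA\rho_0\,dg .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{EL}, $\rho_0$ is a constant multiple of $we^{2\alpha U}$, and $\rho_0\le C(1+x^2)^\alpha w$. So there is $p>1$ such that $\rho_0$ times any polynomial lies in $L^p(\R)$. Write $\mathcal Hf(x)=\mathrm{p.v.}\int f(y)\,dy/(x-y)$. This operator is bounded on $L^p$ and antisymmetric. Thus $U$ is locally absolutely continuous with $U'=\mathcal H\rho_0$. The function $qA\rho_0$ is bounded and integrable, vanishes at the ends of the support, and has derivative
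\[
(qA\rho_0)'=(Aq'+Bq+2\alpha Aq\,\mathcal H\rho_0)\rho_0 .
\]
Integrating this and using antisymmetry gives \eqref{loop1}.

The function $\phi=\bar g+2\alpha h\phi$ has mean zero and at most polynomial growth. Up to a constant, $h\phi$ is the logarithmic potential of $\phi\mu$. Hence $d\phi=dg+2\alpha\mathcal H(\phi\rho_0)\,dx$. From $\int d(qA\rho_0\phi)=0$ and antisymmetry we get
\[
0=\int\phi\,\big[Aq'+Bq+2\alpha\big(Aq\,\mathcal H\rho_0-\mathcal H(Aq\rho_0)\big)\big]\,d\mu+\int qA\rho_0\,dg .
\]
The square bracket equals $-\Xi_\mu q$, which proves \eqref{loop2}.
\end{proof}

Equation \eqref{loop1} is the moment form of the Riccati equations of \cite{FM21}.

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $\mu$ and $\mu'$ be minimisers. Subtracting their equations \eqref{loop1} gives $\int\Xi_{(\mu+\mu')/2}\,q\,d(\mu-\mu')=0$ for all $q$. So the two measures have the same moments. They have exponential tails, and hence they coincide.

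If $(1-2\alpha h)\phi=0$, then $\mu(\phi)=0$, and \eqref{loop2} with $g=0$ shows that $\phi$ is orthogonal to all polynomials. These are dense in $L^2(\mu)$, again because of the exponential tails. Hence $\phi=0$, and (a) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cov}]
Write $\mathcal C(f,g)=\langle\bar f,R\bar g\rangle$ and $\Xi=\Xi_\mu$. On $L^2(\mu)$ modulo constants, $\mathcal C$ is an inner product equivalent to the usual one. By \eqref{loop2},
\begin{equation}\label{CXi}
\mathcal C(\Xi q,g)=\int qA\rho_0\,dg .
\end{equation}
Taking $g=\Xi\tilde q$ shows that the map $q\mapsto(\Xi q)'$ is symmetric in $L^2(A\rho_0\,dx)$. This map preserves degree, and it multiplies the leading coefficient in degree $k$ by $\kappa_k$. Therefore $(\Xi q_k)'=\kappa_kq_k$. By \eqref{CXi}, the functions $\Xi q_k/\sqrt{\kappa_k}$ are orthonormal for $\mathcal C$. They are complete because polynomials are dense. Parseval's identity and \eqref{CXi} now give \eqref{covf}.
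\end{proof}

\begin{remark}
Taking $f$ and $g$ to be resolvents in \eqref{covf} solves the partial differential equations for $W_2^0$ in \cite{FM21}:
\[
W_2^0(z_1,z_2)=\sum_{k\ge0}\frac{\hat q_k'(z_1)\,\hat q_k'(z_2)}{\kappa_k},\qquad \hat q_k(z)=\int\frac{q_k(y)A(y)\rho_0(y)}{z-y}\,dy .
\]
\end{remark}

\section{Application to Dyson's disordered chain}\label{S6}
\subsection{The counting function}
A chain is an anti-symmetric tridiagonal matrix with entries $\sqrt{\lambda_1},\sqrt{\lambda_2},\dots$ above the diagonal. We call the rows sites and the $\lambda_j$ bonds. The frequencies are the positive eigenvalues of $i$ times the matrix. In Dyson's solvable chain \cite{Dy53} there are $2n+1$ sites, and the bonds are independent with the gamma law $\Gamma[\alpha,1]$, $\alpha>0$.

Fix $E>0$, and let $\mathcal N_n$ be the number of squared frequencies exceeding $E$. With $W_{\kappa,\mu}$ the Whittaker function, set
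\[
\rho_\alpha(y)=\frac1{\Gamma(\alpha)\Gamma(\alpha+1)\,|W_{1/2-\alpha,0}(-y)|^2}.
\]
According to \cite[Th.~6.1]{FM21}, the limiting mean density of the squared frequencies is $\partial_\alpha(\alpha\rho_\alpha)$. We also need the associated Laguerre polynomials $L_k^a=L_k^a(x;\alpha)$. They are defined by $L_{-1}^a=0$, $L_0^a=1$ and
\begin{equation}\label{assoc}
(k+\alpha+1)L_{k+1}^a=(2k+2\alpha+a+1-x)L_k^a-(k+\alpha+a)L_{k-1}^a .
\end{equation}

\begin{theorem}\label{dyson}
Let $\alpha>0$ and $E>0$. Then
\[
\E\,\mathcal N_n=n\int_E^\infty\partial_\alpha(\alpha\rho_\alpha(y))\,dy+O(1),\qquad \Var\mathcal N_n=nv+O(\sqrt n),
\]
where
\begin{equation}\label{v}
v=\frac\partial{\partial\alpha}\bigg(E^2\rho_\alpha(E)^2\sum_{k=0}^\infty\frac{L_k^0(E;\alpha)^2}{k+1}\bigg).
\end{equation}
Moreover $(\mathcal N_n-\E\,\mathcal N_n)/\sqrt n$ converges in law to a centred Gaussian of variance $v$.
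\end{theorem}

Central limit theorems for counting functions of one-dimensional random operators are classical; see \cite{PS18} and its references. The new content is the evaluation \eqref{v}. The passage from a $\beta$-ensemble to a matrix with i.i.d.\ entries by differentiating in $\alpha$ comes from \cite{Sp20,Ma20}, and was used for the fluctuations of polynomial statistics in \cite{MM23}.

\subsection{Cutting the chain into blocks}
By the \emph{count} of a chain we mean its number of squared frequencies exceeding $E$.

\begin{lemma}\label{cut}
Cut a chain with independent bonds into $J$ consecutive pieces. Let $D$ be its count minus the sum of the counts of the pieces. Then $|D|\le J-1$ and $\Var D\le16J$.
\end{lemma}

\begin{proof}
Deleting one bond is a Hermitian perturbation with one positive and one negative eigenvalue. It therefore changes the count by at most one. Make the cuts by repeated bisection of the list of pieces, in $\lceil\log_2J\rceil$ rounds. In round $k=0,1,\dots$ there are at most $2^k$ cuts. Their effects are independent, since they are made in disjoint subchains. So the standard deviation of $D$ is at most $\sum_k2^{k/2}\le4\sqrt J$.
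\end{proof}

For $s>0$ and $a\ge0$, consider the chain with $2m$ sites and independent bonds, the odd ones of law $\Gamma[s+a,1]$ and the even ones of law $\Gamma[s,1]$. Let $S_m$ be its count, and let $V_m(s,a)=\Var S_m$.

\begin{lemma}\label{blocks}
There is a bounded continuous function $v(s,a)$ with
\begin{equation}\label{Vm}
\big|\sqrt{V_m(s,a)/m}-\sqrt{v(s,a)}\big|\le4/\sqrt m .
\end{equation}
Moreover $(S_n-\E S_n)/\sqrt n$ converges in law to a centred Gaussian of variance $v(s,a)$, and $|\E S_n-nM|\le1$ for some $M=M(s,a)$.
\end{lemma}

\begin{proof}
Cut a chain of $2n$ sites into blocks of $2m$ sites and one shorter remainder. The counts of the full blocks are i.i.d. By Lemma \ref{cut},
\[
\limsup_{n\to\infty}\big|\sqrt{V_n/n}-\sqrt{V_m/m}\big|\le4/\sqrt m .
\]
So $V_m/m$ converges and \eqref{Vm} holds. Each $V_m$ is bounded by $m^2$. It is also continuous, because gamma laws depend continuously on their parameter in total variation. By \eqref{Vm}, the function $v$ inherits both properties.

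The central limit theorem holds for the sum over the blocks. The difference between $S_n$ and this sum has variance $O(n/m)$ as $n\to\infty$, so we may let $m\to\infty$. Finally, the bound $|\E S_{n+m}-\E S_n-\E S_m|\le1$ gives the statement on the mean.
\end{proof}

\subsection{Comparison with the Laguerre $\beta$-ensemble}
Let $\mathsf U$ denote Tricomi's confluent hypergeometric function. For $a\ge0$ set
\[
\omega_a(x)=\frac{x^ae^{-x}}{\Gamma(\alpha+1)\Gamma(\alpha+a+1)\,|\mathsf U(\alpha,1-a,xe^{i\pi})|^2}\qquad(x>0).
\]
We use three known results.
\begin{itemize}
\item The function $\omega_a$ is a probability density, and its orthonormal polynomials are, up to sign, $\hat L_k^a=\sqrt{(\alpha+1)_k/(\alpha+a+1)_k}\,L_k^a$ \cite{AW84}.
\item For the Laguerre weight with $\alpha_1=a-1>-1$, the limiting density satisfies $x\rho_0(x)=(\alpha+a)\omega_a(x)$. This is the Whittaker function formula of \cite{ABMV13}, \cite[\S4]{FM21}, rewritten in terms of $\mathsf U$. The same rewriting gives $x\rho_\alpha(x)=\alpha\omega_0(x)$.
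\item For $a>0$, that Laguerre $\beta$-ensemble is the law of the squared frequencies of a chain with $2N$ sites and independent bonds \cite{DE02}. The bond $\lambda_{2j-1}$ has law $\Gamma[a+\alpha(1-j/N),1]$, and $\lambda_{2j}$ has law $\Gamma[\alpha(1-j/N),1]$.
\end{itemize}

\begin{lemma}\label{compare}
For $\alpha>0$ and $0\le a\le1$,
\begin{equation}\label{intv}
\int_0^\alpha v(s,a)\,ds=\alpha(\alpha+a)\,\omega_a(E)^2\sum_{k=0}^\infty\frac{\hat L_k^a(E)^2}{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
First let $a>0$, and cut the chain that realises the Laguerre ensemble into blocks of $2m$ sites. For $x<1$, the block at position $j\approx xN$ converges in total variation to the chain defining $V_m(\alpha(1-x),a)$. By bounded convergence, $N^{-1}$ times the variance of the sum of the block counts tends to
\[
\frac1\alpha\int_0^\alpha\frac{V_m(s,a)}m\,ds .
\]
By Lemma \ref{cut} and \eqref{Vm}, letting $m\to\infty$ shows that $N^{-1}$ times the variance of the full count tends to $\alpha^{-1}\int_0^\alpha v(s,a)\,ds$.

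On the other hand, the full count is the linear statistic with $f=\chi_{x>E}$. By Corollary \ref{cum} and Propositions \ref{coef} and \ref{cov}, the same limit equals
\[
E^2\rho_0(E)^2\sum_{k\ge0}\frac{q_k(E)^2}{k+1},\qquad q_k=\pm\frac{\hat L_k^a}{\sqrt{\alpha+a}} .
\]
This proves \eqref{intv} for $a>0$.

Now let $a\downarrow0$. The left side converges by Lemma \ref{blocks}, and each term on the right is continuous in $a$. It remains to bound the tail of the series uniformly. Rotating the contour in the standard integral for $\mathsf U$ gives
\[
|\mathsf U(\alpha,1-a,xe^{i\pi})|=\frac{x^{-\alpha}}{\Gamma(\alpha)}\bigg|\int_0^{\infty e^{i\pi/4}}e^{-t}t^{\alpha-1}(1-t/x)^{-\alpha-a}\,dt\bigg|\le Cx^{-\alpha},
\]
since $|1-t/x|\ge2^{-1/2}$ on the ray. Hence $\omega_a(x)\ge c_0e^{-(x-E/2)}$ for $x\ge E/2$, with $c_0>0$ independent of $a\in[0,1]$.

The sum $\sum_{k\le K}\hat L_k^a(E)^2$ is the maximum of $p(E)^2/\int p^2\omega_a\,dx$ over polynomials $p$ of degree at most $K$. It is therefore at most $c_0^{-1}\sum_{k\le K}L_k(E/2)^2$, where $L_k$ is the ordinary Laguerre polynomial. Fej\'er's formula \cite[Th.~8.22.1]{Sz75} gives $L_k(E/2)=O(k^{-1/4})$, so this bound is $O(\sqrt K)$. By partial summation, the terms with $k>K$ in \eqref{intv} sum to $O(K^{-1/2})$, uniformly in $a$.
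\end{proof}

\begin{proof}[Proof of Theorem \ref{dyson}]
Take $s=\alpha$ and $a=0$. Removing the last site shows that $|\mathcal N_n-S_n|\le1$. Lemma \ref{blocks} then gives the central limit theorem and both error terms, with $v=v(\alpha,0)$. The constant $M(\alpha,0)$ is identified by \cite[Th.~6.1]{FM21}. At $a=0$, equation \eqref{intv} reads
\[
\int_0^\alpha v(s,0)\,ds=E^2\rho_\alpha(E)^2\sum_{k=0}^\infty\frac{L_k^0(E;\alpha)^2}{k+1}.
\]
The integrand is continuous, so we may differentiate in $\alpha$. This gives \eqref{v}.
\end{proof}

\end{document}
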